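\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,top=2.5cm,right=2.9cm,bottom=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Three fires on a face}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fire starts at a random vertex of a graph. In each round some vertices are protected, and then the fire moves to all unprotected neighbours of burning vertices. Let $\rho_{k,2}(G)$ be the expected fraction of vertices saved when $k$ vertices may be protected in the first round and two in each later one. Gordinowicz proved that $\rho_{4,2}(G)>\frac29$ and $\rho_{3,2}(G)>\frac2{21}$ for planar graphs. We give a short, self-contained proof, which treats both cases at once and raises the constants to $\frac14$ and $\frac17$. It rests on one fact: given a triangular face, every vertex of the graph is saved in at least one of the three games that start at its corners. No separator theorem is used.
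\end{abstract}
\keywords{firefighter problem, surviving rate, planar graph, Sperner's lemma}
\subjclass[2020]{05C57, 05C10}

\maketitle

\section{Introduction}\label{sec:intro}

Hartnell's \emph{Firefighter Problem}~\cite{hartnell} is played on a finite simple graph $G$ with $n\ge2$ vertices, one of which is initially on fire. In each round the firefighters permanently protect a limited number of vertices that are not burning, after which every unprotected neighbour of a burning vertex catches fire. The vertices that never burn are \emph{saved}. For background see the survey~\cite{fm}.

Write $sn_{k,l}(G,v)$ for the largest number of vertices that can be saved from a fire starting at $v$, with at most $k$ protections in the first round and at most $l$ in each later round. Put
\[
\rho_{k,l}(G)=\frac1{n^2}\sum_{v\in V(G)}sn_{k,l}(G,v).
\]
Then $\rho_k=\rho_{k,k}$ is the \emph{$k$-surviving rate} of Cai and Wang~\cite{cai}, who asked for the least $k$ that keeps $\rho_k$ bounded away from zero on planar graphs. The graphs $K_{2,n}$ rule out $k=1$. For planar $G$, Kong, Wang and Zhu~\cite{kwzhu} obtained $\rho_4(G)>\frac19$, and Esperet, van den Heuvel, Maffray and Sipma~\cite{esperet} obtained $\rho_{4,3}(G)\ge\frac1{2712}$. Gordinowicz~\cite{gord} then showed that three firefighters suffice, by proving that $\rho_{4,2}(G)>\frac29$ and $\rho_{3,2}(G)>\frac2{21}$. We know of no other proof of these two bounds.

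This note gives a simpler proof, which also yields larger constants.

\begin{theorem}\label{thm:main}
Every planar graph $G$ with at least two vertices satisfies
\begin{enumerate}
\item $\rho_{4,2}(G)>\frac14$,
\item $\rho_3(G)\ge\rho_{3,2}(G)>\frac17$.
\end{enumerate}
\end{theorem}

The idea is to consider together the three fires that start at the corners of a face. We cut the graph into three regions so that the region opposite each corner can be saved from the fire at that corner. The theorem follows by summing over all faces.

\section{The proof}\label{sec:proof}

Apart from Euler's formula, the only tool is the following form of Sperner's lemma~\cite{sperner}. We include its standard proof.

\begin{lemma}\label{lem:sperner}
Colour the vertices of a plane triangulation with $0,1,2$ in any way. If the outer face has all three colours, then so does some inner face.
\end{lemma}

\begin{proof}
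Call an edge \emph{marked} if its ends have colours $0$ and $1$. A face with all three colours has one marked edge, and any other face has none or two. Each marked edge lies on two faces, so the number of faces with all three colours is even.
\end{proof}

Applying Sperner's lemma to find three shortest paths that end on a common face is an idea of Pilipczuk and Siebertz~\cite{ps}; see also the tripods of Dujmovi\'c et al.~\cite{djmmuw}. Protecting two shortest paths level by level is the strategy of Floderus, Lingas and Persson~\cite{flp} and of~\cite{gord}. What we add is a cyclic rule for breaking ties between the three paths.

Adding edges can only help the fire, since a strategy for the larger graph saves the same vertices in the smaller one. Below, colours and the indices of $a_i$, $x_i$, $P_i$, $R_i$, $V_i$ are taken modulo $3$.

\begin{lemma}\label{lem:face}
Let a triangle $a_0a_1a_2$ bound a face of a plane graph $H$. Then $V(H)=V_0\cup V_1\cup V_2$, where each $V_i$ can be saved from a fire starting at $a_i$ by protecting $a_{i+1}$, $a_{i+2}$ and at most one more vertex in the first round, and at most two vertices in each later round.
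\end{lemma}

\begin{proof}
We may assume that $H$ is a triangulation with outer face $a_0a_1a_2$. The \emph{level} of a vertex is its distance from $\{a_0,a_1,a_2\}$, and its \emph{parents} are its neighbours on the previous level.

Give $a_i$ colour $i$, and colour the other vertices in order of level by the rule:
\begin{equation}\label{eq:rule}
\text{a vertex of colour $i$ has a parent of colour $i$ and no parent of colour $i-1$.}
\end{equation}
Such an $i$ exists unless the parents of the current vertex have all three colours. If that happens, stop and call this uncoloured vertex $x$. If it never happens, let $x$ be a point inside an inner face given by Lemma~\ref{lem:sperner}. Either way, $x$ is joined to vertices $x_0,x_1,x_2$ of colours $0,1,2$, by edges to its parents or by arcs drawn inside the face.

Following parents of colour $i$ from $x_i$ gives a path $P_i$ to $a_i$. These three paths are disjoint and, extended to $x$, they cut the outer triangle into three closed regions. Let $R_i$ be the region opposite $a_i$ (Figure~\ref{fig}), and let $V_i$ be the set of vertices in $R_i$. Every vertex and every edge of $H$ lies in one of the regions. Moreover,
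\begin{equation}\label{eq:miss}
\text{$R_i$ contains no vertex of colour $i$,}
\end{equation}
because such a vertex is joined to $a_i\notin R_i$ by a path of colour $i$, and the boundary of $R_i$ has no vertex of that colour.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85]
\coordinate (a0) at (90:3);
\coordinate (a1) at (210:3);
\coordinate (a2) at (330:3);
\fill[gray!20] (0,0)--(a1)--(a2)--cycle;
\draw (a0)--(a1)--(a2)--cycle;
\foreach \t in {90,210,330}{
  \draw[very thick] (\t:3)--(\t:0.7);
  \draw[dashed] (\t:0.7)--(0,0);
  \fill (\t:3) circle (2.5pt);
  \fill (\t:0.7) circle (2.5pt);}
\draw[fill=white] (0,0) circle (2.5pt);
\node[above] at (a0) {$a_0$};
\node[left] at (a1) {$a_1$};
\node[right] at (a2) {$a_2$};
\node at (0,-0.35) {$x$};
\node at (0,-1.05) {$R_0$};
\node at (30:1) {$R_1$};
\node at (150:1) {$R_2$};
\node at (0.35,1.55) {\small $P_0$};
\node at (-1.45,-0.42) {\small $P_1$};
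\node at (1.45,-0.42) {\small $P_2$};
\end{tikzpicture}
\caption{The shaded region is saved when the fire starts at $a_0$.}\label{fig}
\end{figure}

By cyclic symmetry it is enough to save $V_0$ from a fire at $a_0$. Let $Q$ be the path $P_2$, extended to $x$ if $x$ is a vertex. The vertices on the boundary of $R_0$ are those of $P_1$ and $Q$, and each of these paths has at most one vertex on each level. Protect $a_2$ in round~$1$, and in every round $t\ge1$ protect
\[
\text{the vertex of $Q$ on level $t$}\quad\text{and}\quad\text{the vertex of $P_1$ on level $t-1$,}
\]
if they exist. Thus round $1$ protects $a_1$, $a_2$ and at most one more vertex.

Suppose that the fire enters $R_0$, first doing so in round $t$ at a vertex $y$. Then $y$ is on the boundary of $R_0$, has level at most $t$, and is still unprotected. Hence $y$ lies on $P_1$ and has level exactly $t$. The fire reached it along a path $a_0=y_0,y_1,\dots,y_t=y$, so each $y_j$ has level $j$ and is coloured. Let $y_j$ be the first vertex of colour $1$ on this path. By~\eqref{eq:rule}, its parent $y_{j-1}$ does not have colour $0$, so it has colour $2$. By~\eqref{eq:miss}, the edge $y_{j-1}y_j$ lies in neither $R_1$ nor $R_2$, so it lies in $R_0$. But then $y_{j-1}$ is a vertex of $R_0$ that burned before round $t$, a contradiction.
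\end{proof}

The same lemma handles a fire with one neighbour too many to be surrounded at once.

\begin{corollary}\label{cor:deg}
Let $k\ge3$, and let $v$ be a vertex of degree $k+1$ in a plane graph $G$ with $n$ vertices. Then $sn_{k,2}(G,v)>n/3$.
\end{corollary}

\begin{proof}
Choose three neighbours $a_0,a_1,a_2$ of $v$, and let $S$ consist of the other $k-2$. In $G-S$, replace $v$ by a triangular face $a_0a_1a_2$ drawn close to the three edges at $v$, redrawing any edge $a_ia_j$ already present. Apply Lemma~\ref{lem:face} to the resulting graph $H$, which has $n-k+1$ vertices, and suppose that $V_0$ is the largest of the three sets.

Protect the $k$ vertices of $S\cup\{a_1,a_2\}$ in the first round. The fire moves only to $a_0$, and from then on it can use only edges of $H$. Now play the strategy of Lemma~\ref{lem:face}; two firefighters suffice, as $a_1$ and $a_2$ are already protected. This saves $V_0\cup S$, which has at least $(n-k+1)/3+k-2>n/3$ vertices.
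\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\in\{3,4\}$. If $n\le3$, then $\rho_{k,2}(G)=1-\frac1n\ge\frac12$. So we may assume that $G$ is a plane triangulation with $n\ge4$. Let $b(v)=1-sn_{k,2}(G,v)/n$ be the fraction of vertices lost to a fire at $v$. By Lemma~\ref{lem:face}, the values of $b$ at the corners of any face add up to at most $2$. There are $2n-4$ faces and $v$ lies on $\deg v$ of them, so
\begin{equation}\label{eq:faces}
\sum_v b(v)\deg v<4n.
\end{equation}
Also, every vertex $v$ satisfies
\begin{equation}\label{eq:vertex}
(k+4-\deg v)\,b(v)\le2.
\end{equation}
Indeed, if $\deg v\ge k+2$, this follows from $0\le b(v)\le1$. If $\deg v=k+1$, then $b(v)<\frac23$ by Corollary~\ref{cor:deg}. If $3\le\deg v\le k$, then only $v$ burns, and the left side is at most $\frac5n$.

Summing~\eqref{eq:vertex} over all $v$ and adding~\eqref{eq:faces} gives $(k+4)\sum_v b(v)<6n$. Therefore
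\[
\rho_{k,2}(G)=1-\frac1n\sum_v b(v)>1-\frac6{k+4},
\]
which is $\frac14$ for $k=4$ and $\frac17$ for $k=3$. The inequality $\rho_3\ge\rho_{3,2}$ is immediate.
\end{proof}

\section{Remarks}\label{sec:remarks}

The proof in~\cite{gord} takes a balanced cycle from the separator lemma of Lipton and Tarjan~\cite{lt} for each starting vertex. For three firefighters it needs a further analysis of vertices of degree $6$ and $7$, in which the cycle is either split or used against a fire at a neighbouring vertex, and then a count over four classes of vertices. That use of one barrier for a nearby fire is the closest precursor of Lemma~\ref{lem:face}. In the present proof no region has to be balanced, since the three regions cover the graph, and the face inequality takes no account of degrees. Corollary~\ref{cor:deg} is, up to an additive constant, a special case of \cite[Lemma~2.2]{gord}. The move of protecting all neighbours but one also appears in~\cite{esperet}.

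The cyclic rule~\eqref{eq:rule} is what brings the first round down to three firefighters. Protecting both boundary paths without delay would take four. The rule lets each of the three fires be met one round late on one of its two paths. Our argument does not remove the third firefighter. As far as we know, the conjecture of~\cite{esperet} that $\rho_2$ is bounded away from zero on planar graphs is still open; see~\cite{gord2} for planar graphs of average degree below $\frac92$.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{cai} L.~Cai, W.~Wang, The surviving rate of a graph for the firefighter problem, \emph{SIAM J. Discrete Math.} \textbf{23} (2009) 1814--1826.

\bibitem{djmmuw} V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, D.~R.~Wood, Planar graphs have bounded queue-number, \emph{J. ACM} \textbf{67} (2020), Article 22; arXiv:1904.04791.

\bibitem{esperet} L.~Esperet, J.~van~den~Heuvel, F.~Maffray, F.~Sipma, Fire containment in planar graphs, \emph{J. Graph Theory} \textbf{73} (2013) 267--279.

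\bibitem{fm} S.~Finbow, G.~MacGillivray, The firefighter problem: a survey of results, directions and questions, \emph{Australas. J. Combin.} \textbf{43} (2009) 57--77.

\bibitem{flp} P.~Floderus, A.~Lingas, M.~Persson, Towards more efficient infection and fire fighting, \emph{Internat. J. Found. Comput. Sci.} \textbf{24} (2013) 3--14.

\bibitem{gord} P.~Gordinowicz, Planar graph is on fire, \emph{Theoret. Comput. Sci.} \textbf{593} (2015) 160--164; arXiv:1311.1158.

\bibitem{gord2} P.~Gordinowicz, The 2-surviving rate of planar graphs with average degree lower than $\frac92$, arXiv:1608.01488.

\bibitem{hartnell} B.~Hartnell, Firefighter! An application of domination, presentation at the 25th Manitoba Conference on Combinatorial Mathematics and Computing, Winnipeg, 1995.

\bibitem{kwzhu} J.~Kong, W.~Wang, X.~Zhu, The surviving rate of planar graphs, \emph{Theoret. Comput. Sci.} \textbf{416} (2012) 65--70.

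\bibitem{lt} R.~J.~Lipton, R.~E.~Tarjan, A separator theorem for planar graphs, \emph{SIAM J. Appl. Math.} \textbf{36} (1979) 177--189.

\bibitem{ps} M.~Pilipczuk, S.~Siebertz, Polynomial bounds for centered colorings on proper minor-closed graph classes, \emph{J. Combin. Theory Ser. B} \textbf{151} (2021) 111--147; arXiv:1807.03683.

\bibitem{sperner} E.~Sperner, Neuer Beweis f\"ur die Invarianz der Dimensionszahl und des Gebietes, \emph{Abh. Math. Sem. Univ. Hamburg} \textbf{6} (1928) 265--272.

\end{thebibliography}}
\end{document}
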